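\documentclass[11pt]{amsart}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\kbar{\overline k}
\newcommand\PP{\mathbb P}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\St{\operatorname{star}}
\newcommand\X{\mathfrak X}
\newcommand\ZZ{\mathbb Z}

\title{A short proof of universality for lifting divisors on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cartwright showed that the problem of lifting a rank~$2$ divisor from a graph
to a curve can encode any system of polynomial equations over the integers. We
give a short, self-contained proof. A single lemma about the incidence graph of
a matroid both bounds the rank and obstructs lifting, and the lifts are given by
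an explicit equation. In place of the scheme-theoretic form of Mn\"ev
universality, we use an elementary construction that works over all infinite
fields at once.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

When a curve degenerates, a divisor on it specializes to a divisor on the dual
graph, and the rank can only go up~\cite{baker}. A divisor on a graph is said to
\emph{lift} over a discrete valuation ring if it arises from a degeneration over
that ring with no change in rank. Cartwright~\cite{cartwright} discovered that,
already in rank~$2$, liftability is sensitive to the arithmetic of the residue
field. It can single out prescribed characteristics or a prescribed subfield:

\begin{thm}[Cartwright]\label{thm:characteristic}
For each finite set~$P$ of primes, some rank~$2$ divisor on a graph lifts over
$k[[t]]$, for $k$ infinite, exactly when $\operatorname{char} k \in P$. Another
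lifts exactly when $\operatorname{char} k \notin P$.
\end{thm}

\begin{thm}[Cartwright]\label{thm:number-field}
For each number field~$k'$, some rank~$2$ divisor on a graph lifts over
$k[[t]]$, for $k$ of characteristic~$0$, exactly when $k'$ embeds in~$k$.
\end{thm}

These are instances of his main theorem \cite[Thm.~1.3]{cartwright}, stated
next. One takes $X$ to be the spectrum of $\ZZ/N$ or $\ZZ[1/N]$, where
$N = \prod_{p \in P} p$, or of the ring of integers of~$k'$.

\begin{thm}[Cartwright]\label{thm:main}
To every scheme~$X$ of finite type over~$\ZZ$ one can attach a graph~$\Gamma$
and a divisor~$D$ of rank~$2$ on~$\Gamma$ with the following property. Let $k$
be an infinite field, and let $R$ be $k[[t]]$ or any other discrete valuation
ring containing its residue field~$k$. Then $(\Gamma, D)$ lifts over~$R$ if and
only if $X(k) \neq \emptyset$.
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}, assuming only
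textbook algebraic geometry. We keep Cartwright's graphs, which are the
incidence graphs of rank~$3$ matroids, and his plan of comparing lifts with
realizations of the matroid.

The heaviest ingredient of the original proof is Mn\"ev's universality
theorem~\cite{mnev} in its scheme-theoretic form over~$\ZZ$; see
\cite[Thm.~I.14]{lafforgue}, \cite[Sec.~5]{cartwright}, and, for a variant,
\cite{lee-vakil}. The matroid it provides must then be enlarged to control the
Galois action. We replace both steps with a direct proof of the following
statement.

\begin{thm}\label{thm:matroid}
For every scheme~$X$ of finite type over~$\ZZ$, there is a rank~$3$ simple
matroid~$M$ with a rank~$2$ flat~$\Lambda$ such that, for every infinite
field~$k$:
\begin{enumerate}
\item Every automorphism of~$M$ fixes each element of~$\Lambda$.
\item If $M$ has a realization over~$\kbar$ in which the elements of~$\Lambda$
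are $k$-points, then $X(k) \neq \emptyset$.
\item If $X(k) \neq \emptyset$, then $M$ has a realization over~$k$.
\end{enumerate}
\end{thm}

The difficulty in any result of this kind is that one matroid must serve for
all fields, so accidental collinearities have to be ruled out. For a system of
sums and products whose unknowns take \emph{distinct} values, von Staudt's
quadrangles are known to suffice; see \cite[Sec.~3.4]{evans-hrushovski} and
\cite[Lem.~7]{cartwright-varghese}. Over the reals, reducing to such a system is
the strategy of Shor~\cite{shor}, Richter-Gebert~\cite{richter-gebert}, and Kim,
de Mesmay, and Miltzow~\cite{kmm}. Our contribution to this step is
Proposition~\ref{prop:distinct}, a half-page reduction valid over all infinite
fields. Auxiliary indeterminates are also used to avoid coincidences
in~\cite{lafforgue} and~\cite{cartwright}, and Chen, Li, and
Wang~\cite[Sec.~3]{chen-li-wang} use them in a related way to separate the
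partial products of a group word.

The comparison between lifts and realizations becomes shorter too. The upper
bound on the rank and the obstruction to lifting both follow from
Lemma~\ref{lem:closed}. In particular, we read off the realization from a vector
space of sections, where Cartwright and Len~\cite{len} analyze the base points
and contracted components of a map to the plane. The lemma is a static form of
Dhar's burning algorithm~\cite{dhar}, which was applied to sections on nodal
curves in~\cite{clm}. To construct a lift, we use the same blown-up plane as
Cartwright. He proves that a linear system is base-point-free and selects a
sufficiently general member, while we write down the curve
$\sum_e 1/\ell_e = 1/t$, where the $\ell_e$ are affine equations for the lines
dual to a realization. We do not revisit the supplementary results
of~\cite{cartwright}, such as the degree bounds and the construction of lifts
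with finite residue field or in mixed characteristic.

Section~\ref{sec:divisors} recalls the matroid divisors and computes their rank.
Section~\ref{sec:lifting} relates their lifts to realizations and deduces
Theorem~\ref{thm:main} from Theorem~\ref{thm:matroid}, which is proved in
Section~\ref{sec:universality}.

\section{Matroid divisors}\label{sec:divisors}

A \emph{divisor} on a finite connected graph is an integer combination of its
vertices. The divisors \emph{linearly equivalent} to~$D$ are those of the form
$D + \Delta\phi$, where $\phi$ is an integer-valued function on the vertices and
\[
\Delta\phi(v) = \sum_{w \text{ adjacent to } v}
\bigl(\phi(v) - \phi(w)\bigr).
\]
When $\phi$ is the indicator function of a set~$Z$, this operation is called
\emph{reverse firing}~$Z$. It moves one chip into~$Z$ along each edge that
joins $Z$ to its complement. The \emph{rank} of an effective divisor~$D$ is the
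largest~$r$ such that every effective divisor of degree~$r$ is dominated by a
divisor linearly equivalent to~$D$~\cite{baker-norine}.

\begin{defn}
A \emph{rank~$3$ simple matroid} $M$ is a finite set~$E$ of \emph{elements}
with a family~$F$ of two or more subsets, the \emph{flats}, each of size at
least~$2$, such that distinct elements $e$ and~$e'$ always lie in a unique
common flat~$ee'$. A \emph{realization} of~$M$ over a field~$k$ is an injection
$E \to \PP^2(k)$ under which three distinct elements are collinear exactly when
they lie in a common flat.
\end{defn}

No flat is all of~$E$, and so each element lies in at least two flats.
Following~\cite{cartwright}, let $\Gamma_M$ be the graph on $E \amalg F$ in
which each flat is joined to its elements, and let $D_M = \sum_{e \in E} [e]$.
We write $\St(e)$ for the set consisting of the element~$e$ and the flats
containing it.

Call a set~$Z$ of vertices \emph{closed} if it contains every vertex~$v$ with
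more than $D_M(v)$ neighbors in~$Z$. Thus one neighbor in~$Z$ forces a flat
into~$Z$, and two neighbors force an element into~$Z$.

\begin{lem}\label{lem:closed}
If a proper closed set~$Z$ contains an element~$e$, then $Z = \St(e)$.
\end{lem}

\begin{proof}
Certainly $Z \supseteq \St(e)$. Suppose that $Z$ contains a second
element~$e'$. Any element $e'' \notin ee'$ has the two neighbors $ee''$
and~$e'e''$ in~$Z$, and so lies in~$Z$. Fix such an~$e''$. For the same reason,
every element outside $ee''$ lies in~$Z$. Since $ee' \cap ee'' = \{e\}$, the
set~$Z$ contains all elements and hence all flats, a contradiction. Finally, if
$Z$ contained a flat $f \not\ni e$, then any $e' \in f$ would have the two
neighbors $f$ and~$ee'$ in~$Z$, and would be a second element in~$Z$.
\end{proof}

The next statement is \cite[Prop.~2.2]{cartwright}, and the moves used for the
lower bound are taken from there.

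\begin{prop}\label{prop:rank}
The rank of~$D_M$ is~$2$.
\end{prop}

\begin{proof}
For distinct elements, $D_M$ itself dominates $[e] + [e']$. Reverse firing a
flat~$f$ gives a divisor which dominates $2[f]$, and also $[e] + [f]$ for
$e \notin f$. Reverse firing two disjoint flats $f$ and~$f'$ gives one which
dominates $[f] + [f']$. Reverse firing $\St(e)$ gives
$[e] + \sum_{f \ni e} (\lvert f \rvert - 1)[f]$, which dominates $[e] + [f]$ and
$[f] + [f']$ for distinct flats through~$e$. A further reverse firing of~$e$
gives a divisor dominating~$2[e]$. So the rank is at least~$2$.

Now suppose that $D' = D_M + \Delta\phi$ dominates $2[e] + [e']$, where
$e \neq e'$ are elements. Let $Z$ be the proper set of vertices on which $\phi$
exceeds its minimum. For $v \notin Z$,
\[
0 \leq D'(v) \leq D_M(v) - \#\{\text{neighbors of $v$ in $Z$}\}.
\]
This shows that $Z$ is closed and that $e \in Z$. Hence $ee' \in Z$, and then
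the inequality shows that $e' \in Z$, contrary to Lemma~\ref{lem:closed}.
\end{proof}

\section{Lifts and realizations}\label{sec:lifting}

Let $R$ be a discrete valuation ring with uniformizer~$t$ and residue
field~$k$. A \emph{regular semistable family} is a regular scheme~$\X$, flat and
proper over~$R$, whose generic fiber is a smooth, geometrically connected curve
and whose geometric special fiber~$\X_{\kbar}$ is reduced and nodal. Its
\emph{dual graph} has a vertex~$v$ for each component~$C_v$ of~$\X_{\kbar}$ and
an edge for each node. The closure of a divisor~$\widetilde D$ on the generic
fiber defines a line bundle~$\cL$ on~$\X$, and the \emph{specialization}
of~$\widetilde D$ is $\sum_v \deg(\cL|_{C_v})[v]$. As in~\cite{cartwright}, a
\emph{lift} of $(\Gamma, D)$ over~$R$ is such a family with dual graph~$\Gamma$,
together with an effective divisor~$\widetilde D$ which specializes to~$D$ and
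whose rank $h^0(\widetilde D) - 1$ equals that of~$D$.

Consider any such family with dual graph~$\Gamma_M$, and any~$\widetilde D$
specializing to~$D_M$. The $R$-module $H^0(\X, \cL)$ is free of rank
$h^0(\widetilde D)$, and a section vanishing on~$\X_k$ is divisible by~$t$.
Therefore its image~$V$ in $H^0(\X_k, \cL)$ has dimension $h^0(\widetilde D)$
over~$k$. Let $K_v \subseteq V_{\kbar}$ be the subspace of sections that vanish
identically on~$C_v$.

\begin{lem}\label{lem:sections}
Each $K_v$ has codimension at most $D_M(v) + 1$. For an element~$e$, a non-zero
section in~$K_e$ lies in~$K_v$ if and only if $v \in \St(e)$. Consequently,
$\widetilde D$ has rank at most~$2$.
\end{lem}

\begin{proof}
A section which vanishes at $D_M(v) + 1$ points of~$C_v$ vanishes on all
of~$C_v$. This gives the first claim. Applied to the nodes on~$C_v$, it also
shows that $\{v : s \in K_v\}$ is closed for every $s \in V_{\kbar}$. This set
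is proper if $s \neq 0$, so Lemma~\ref{lem:closed} gives the second claim. Thus
$K_e \cap K_f = 0$ whenever $e \notin f$, and so $\dim V \leq 2 + 1$.
\end{proof}

The following two theorems take the place of
\cite[Thms.~3.4 and~3.5]{cartwright}.

\begin{thm}\label{thm:obstruction}
If $(\Gamma_M, D_M)$ lifts over~$R$, then $M$ has a realization over~$\kbar$ in
which each element fixed by all automorphisms of~$M$ is a $k$-point.
\end{thm}

\begin{proof}
Here $\dim V = 3$, so by Lemma~\ref{lem:sections} we can choose a non-zero
$s_e \in K_e$ for each element~$e$. By the same lemma, no two of these vectors
are proportional, and $s_e \in K_f$ exactly when $e \in f$. Each $K_f$ contains
two of the vectors and misses another, so it is a plane. Thus the lines spanned
by the~$s_e$ realize~$M$ in the projective plane of~$V_{\kbar}$. Moreover, $s_e$
spans~$K_e$, because $K_e$ lies in two distinct planes~$K_f$.

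The group $\operatorname{Aut}(\kbar/k)$ permutes the components~$C_v$,
preserving their intersections and the degrees of~$\cL$. It therefore acts by
automorphisms of~$M$. If it fixes~$e$, then, since $\X_k$ is geometrically
reduced, $C_e$ is the base change of a component~$C$ of~$\X_k$. In that case
$K_e$ is the base change of the kernel of $V \to H^0(C, \cL)$, so it is a
$k$-point.
\end{proof}

\begin{thm}\label{thm:construction}
Suppose that $R$ contains its residue field~$k$ and that $k$ is infinite. If $M$
has a realization over~$k$, then $(\Gamma_M, D_M)$ lifts over~$R$.
\end{thm}

\begin{proof}
Dualizing the realization gives distinct lines $\ell_e = 0$ in~$\PP^2_k$. Their
points of intersection~$p_f$ are indexed by the flats, with $\ell_e(p_f) = 0$
exactly when $e \in f$. Let $B$ be the blow-up of~$\PP^2_k$ at all the~$p_f$.
The strict transforms~$C_e$ of the lines and the exceptional curves~$C_f$ form a
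nodal curve~$A$ with dual graph~$\Gamma_M$. Choose a linear form~$z$ over~$k$
vanishing at no~$p_f$, let $H \subset B$ be the preimage of the line $z = 0$,
and put
\[
h = \sum_{e \in E} \frac{z}{\ell_e}.
\]
If $a$ is a local equation for~$A$, then $az/\ell_e$ is a local equation for
$H + \sum_{v \notin \St(e)} C_v$. Hence $ah$ is regular. It is a unit at each
node $C_e \cap C_f$, since there the summand indexed by~$e$ is non-zero and all
the others vanish.

Let $\X \subset B \times_k R$ be the zero scheme of the section $1 - th$
of~$\cO(A)$. Its local equation is $a = t \cdot ah$, so its special fiber
is~$A$, and it is smooth over~$R$ at the smooth points of~$A$. At a node, $1/h$
is a local equation for~$A$, so $1/h = uv$ for suitable local parameters $u, v$
on~$B$. Near that point, $\X$ is \'etale over $\Spec R[u,v]/(uv - t)$. By
properness, every point of~$\X$ specializes to a point of~$A$. It follows that
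$\X$ is flat and regular with smooth generic fiber. That fiber is geometrically
connected, because $A$ is geometrically connected and reduced.

The curve~$H$ meets each~$C_e$ once, transversally, and meets no~$C_f$. So it
cuts out an effective divisor~$\widetilde D$ on the generic fiber which
specializes to~$D_M$, and $\cL$ is the pullback of~$\cO(1)$. No non-zero linear
form vanishes on all of~$A$, so $\dim V \geq 3$. By Lemma~\ref{lem:sections},
$\widetilde D$ has rank exactly~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M$ as in Theorem~\ref{thm:matroid} and $(\Gamma, D) = (\Gamma_M, D_M)$.
The rank is~$2$ by Proposition~\ref{prop:rank}. If there is a lift over~$R$,
then Theorem~\ref{thm:obstruction} and parts (1) and~(2) of
Theorem~\ref{thm:matroid} give a $k$-point of~$X$. If $X$ has a $k$-point, then
part~(3) and Theorem~\ref{thm:construction} give a lift.
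\end{proof}

\section{Elementary universality}\label{sec:universality}

In this section, we prove Theorem~\ref{thm:matroid}. We first break the
equations of~$X$ into single sums and products, and then draw a quadrangle for
each of these.

\begin{defn}\label{def:system}
An \emph{elementary system} is a finite set~$S$ of at least three symbols,
including $0$ and~$1$, with finitely many equations of the forms $a + b = c$ and
$ab = c$. We require that $a, b, c \in S \setminus \{0\}$, that
$c \notin \{a, b\}$, and, in a product, that $1 \notin \{a, b\}$. A
\emph{solution} in a field~$k$ is a map $S \to k$ which satisfies the equations
and sends $0$ to~$0$ and $1$ to~$1$.
\end{defn}

The symbols will become distinct points, so we need injective solutions. The
obvious way of breaking up an equation does not provide them. For example, the
partial sums of $1+1+1+1+1+1 = 0$ collide in one pattern in characteristic~$2$
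and in another in characteristic~$3$. The remedy is to add a new indeterminate
before each term and to subtract them all at the end.

\begin{prop}\label{prop:distinct}
For every scheme~$X$ of finite type over~$\ZZ$, there is an elementary system
such that the following are equivalent for every infinite field~$k$:
\begin{enumerate}
\item[(a)] $X(k) \neq \emptyset$.
\item[(b)] The system has an injective solution in~$k$.
\item[(c)] The system has a solution in~$k$.
\end{enumerate}
\end{prop}

\begin{proof}
Replacing $X$ by the disjoint union of a finite affine open cover does not
affect~(a). So we may assume that $X$ is cut out of~$\mathbb A^n_\ZZ$, with
$n \geq 1$, by finitely many non-zero polynomials of degree at most~$d$, with
$d \geq 1$. Substitute $x_i + y_i + z_i$ for the $i$th variable, and let $G$ be
the resulting set of polynomials.

Our first symbols are $0$ and the monomials of degree at most~$d$ in the
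$x_i$, $y_i$, and~$z_i$, including~$1$. Our products are all the identities
$mm' = m''$ among those of positive degree. Next, write each $g \in G$ as
$\pm m_1 \pm \dots \pm m_r$, repeating monomials as necessary. Take
indeterminates $u_0, \dots, u_r$, new ones for each~$g$, and let
$w_0 = u_0, w_1, \dots, w_{3r} = u_0 + g$ be the partial sums of
\begin{equation}\label{eq:walk}
u_0 + u_1 \pm m_1 + u_2 \pm m_2 + \dots + u_r \pm m_r
- u_1 - u_2 - \dots - u_r.
\end{equation}
Add the symbols $u_1, \dots, u_r$ and $w_0, \dots, w_{3r-1}$. For each step
$w_j = w_{j-1} \pm b$ of~\eqref{eq:walk}, add the equation $w_{j-1} + b = w_j$
or $w_j + b = w_{j-1}$, according to the sign, but in the last step write $w_0$
in place of~$w_{3r}$. This is an elementary system.

Clearly (b) implies~(c). In any solution, the products force each monomial
symbol to equal that monomial in the values of the $x_i$, $y_i$, and~$z_i$.
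Adding up the $3r$ steps then gives $g = 0$ for each $g \in G$. So (c)
implies~(a).

Finally, let $\xi \in X(k)$, and substitute $z_i = \xi_i - x_i - y_i$. Every
symbol becomes a polynomial in $k[x, y, u]$, and all the equations hold because
each~$g$ becomes zero. We claim that these polynomials are distinct. The
monomials remain distinct and non-zero by unique factorization, since the $x_i$,
$y_i$, and $\xi_i - x_i - y_i$ are pairwise non-associate irreducibles. The
symbols~$u_i$ are new indeterminates, and the~$w_j$ belonging to a given~$g$ are
the only symbols involving its~$u_0$. It remains to compare these~$w_j$ with
each other. The sets of indices $i \geq 1$ for which $u_i$ occurs in
$w_0, \dots, w_{3r-1}$ are, in order: the empty set, then $\{1, \dots, i\}$
twice for each $1 \leq i \leq r$, then $\{i, \dots, r\}$ once for each
$2 \leq i \leq r$. Two partial sums with the same set differ by some
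$\pm m_i \neq 0$, which proves the claim. Since $k$ is infinite, we can evaluate
at a $k$-point where the values remain distinct, giving~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Take the system from Proposition~\ref{prop:distinct} and put
$\Lambda = S \amalg \{\infty\}$. We think of the elements of~$\Lambda$ as
slopes, that is, as points on the line at infinity.

By a \emph{block} we mean a complete graph with edges labeled by elements
of~$\Lambda$. For each equation, take a block on four new vertices
$P_1, \dots, P_4$, labeled as follows:
\[
\begin{array}{c|cccccc}
 & P_1P_2 & P_1P_3 & P_1P_4 & P_2P_3 & P_2P_4 & P_3P_4 \\ \hline
a + b = c & \infty & 0 & a & b & c & \infty \\
ab = c    & \infty & 1 & a & b & c & 0
\end{array}
\]
Then add blocks consisting of a single edge on two new vertices, until no two
elements of~$\Lambda$ label the same number of edges.

The elements of~$M$ are those of~$\Lambda$ and the vertices of the blocks. The
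flats are $\Lambda$, the triples consisting of the two ends of an edge and its
label, and all pairs not contained in one of these sets. By
Definition~\ref{def:system}, edges with a common vertex have different labels.
So no pair lies in two flats, and $M$ is a rank~$3$ simple matroid.

An automorphism of~$M$ preserves~$\Lambda$, which is the only flat with more
than three elements. Different elements of~$\Lambda$ lie in different numbers of
three-element flats, so each of them is fixed. This proves~(1).

For~(2), choose coordinates over~$k$ so that $\Lambda$ lies on the line at
infinity and the symbols $0$, $1$, and~$\infty$ have those slopes. The slopes
then define an injection $S \to k$, and we denote a symbol and its value by the
same letter. The vertices of the blocks lie in the affine plane over~$\kbar$,
and the slope of each edge is its label. Consider the block of an equation.
Translation and scaling preserve slopes, so we may assume that $P_1 = (0,0)$ and
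$P_4 = (1,a)$. The slopes of $P_1P_3$ and~$P_3P_4$ now determine~$P_3$, and then
those of $P_1P_2$ and~$P_2P_3$ determine~$P_2$:
\begin{equation}\label{eq:coordinates}
\begin{array}{c|cccc}
 & P_1 & P_2 & P_3 & P_4 \\ \hline
a + b = c & (0,0) & (0,-b)     & (1,0) & (1,a) \\
ab = c    & (0,0) & (0,a - ab) & (a,a) & (1,a)
\end{array}
\end{equation}
The slope~$c$ of~$P_2P_4$ is therefore $a + b$ or~$ab$, respectively. So the
system has a solution in~$k$, and $X(k) \neq \emptyset$.

For~(3), use an injective solution to place $\Lambda$ on the line at infinity.
Each block can be drawn in~$k^2$ with distinct vertices and with the slope of
each edge equal to its label. This is clear for a single edge, and
\eqref{eq:coordinates} does it for the other blocks. No three vertices of a
block are collinear, because adjacent edges have different slopes. Two of its
vertices are collinear with exactly one element of~$\Lambda$, namely the label
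of their edge.

Now insert the blocks one at a time. Translate each so that no new point lies on
a line through two old points, and no old affine point lies on a line through
two new points. Here the old points include those of~$\Lambda$. The forbidden
translation vectors lie on finitely many lines, which cannot cover~$k^2$ since
$k$ is infinite. The resulting points are distinct, and their collinear triples
are exactly those prescribed by~$M$.
\end{proof}

\begin{thebibliography}{KMM24}

\bibitem[Bak08]{baker}
Matthew Baker.
\newblock Specialization of linear systems from curves to graphs.
\newblock {\em Algebra Number Theory}, 2(6):613--653, 2008.

\bibitem[BN07]{baker-norine}
Matthew Baker and Serguei Norine.
\newblock Riemann-Roch and Abel-Jacobi theory on a finite graph.
\newblock {\em Adv. Math.}, 215:766--788, 2007.

\bibitem[Car15]{cartwright}
Dustin Cartwright.
\newblock Lifting matroid divisors on tropical curves.
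\newblock {\em Res. Math. Sci.}, 2, 2015. arXiv:1502.03759.

\bibitem[CLM15]{clm}
Lucia Caporaso, Yoav Len, and Margarida Melo.
\newblock Algebraic and combinatorial rank of divisors on finite graphs.
\newblock {\em J. Math. Pures Appl.}, 104(2):227--257, 2015.

\bibitem[CLW26]{chen-li-wang}
Yanru Chen, Ang Li, and Suijie Wang.
\newblock Skew characteristic sets of matroids.
\newblock Preprint, arXiv:2612.26370, 2026.

\bibitem[CV22]{cartwright-varghese}
Dustin Cartwright and Dony Varghese.
\newblock Characteristic sets of matroids.
\newblock arXiv:2212.00095, 2022.

\bibitem[Dha90]{dhar}
Deepak Dhar.
\newblock Self-organized critical state of sandpile automaton models.
\newblock {\em Phys. Rev. Lett.}, 64:1613--1616, 1990.

\bibitem[EH91]{evans-hrushovski}
David~M. Evans and Ehud Hrushovski.
\newblock Projective planes in algebraically closed fields.
\newblock {\em Proc. London Math. Soc. (3)}, 62(1):1--24, 1991.

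\bibitem[KMM24]{kmm}
Eun~Jung Kim, Arnaud de~Mesmay, and Tillmann Miltzow.
\newblock Representing matroids over the reals is $\exists\mathbb R$-complete.
\newblock {\em Discrete Math. Theor. Comput. Sci.}, 26(2), 2024.
arXiv:2301.03221.

\bibitem[Laf03]{lafforgue}
Laurent Lafforgue.
\newblock {\em Chirurgie des grassmanniennes}, volume~19 of {\em CRM Monograph
Series}.
\newblock Amer. Math. Soc., Providence, RI, 2003.

\bibitem[Len14]{len}
Yoav Len.
\newblock A note on algebraic rank, matroids, and metrized complexes.
\newblock arXiv:1410.8156, 2014.

\bibitem[LV13]{lee-vakil}
Seok~Hyeong Lee and Ravi Vakil.
\newblock Mn\"ev-Sturmfels universality for schemes.
\newblock In {\em A celebration of algebraic geometry}, volume~18 of {\em Clay
Math. Proc.}, pages 457--468. Amer. Math. Soc., Providence, RI, 2013.

\bibitem[Mn\"e88]{mnev}
Nikolai~E. Mn\"ev.
\newblock The universality theorems on the classification problem of
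configuration varieties and convex polytopes varieties.
\newblock In volume 1346 of {\em Lect. Notes in Math.}, pages 527--543.
Springer, Berlin, 1988.

\bibitem[RG95]{richter-gebert}
J\"urgen Richter-Gebert.
\newblock Mn\"ev's universality theorem revisited.
\newblock {\em S\'em. Lothar. Combin.}, 34, 1995.

\bibitem[Sho91]{shor}
Peter~W. Shor.
\newblock Stretchability of pseudolines is NP-hard.
\newblock In {\em Applied geometry and discrete mathematics}, volume~4 of {\em
DIMACS Ser. Discrete Math. Theoret. Comput. Sci.}, pages 531--554. Amer. Math.
Soc., Providence, RI, 1991.

\end{thebibliography}

\end{document}
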